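\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def \D {\Delta}
\def \e {\varepsilon}

\title{Many cliques with few smaller cliques:\\ an exact Kruskal--Katona theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti and Chen asked for the largest number of copies of $K_t$ in a graph with $m$ copies of $K_s$ and maximum degree at most $\D$. For $s\ge3$ this is open even without the degree bound. For all $3\le s<t$, we give an exact formula, both without a degree bound and for large $\D$. It holds on an explicit set of values of $m$ whose density is positive and tends to $1$ as $t\to\infty$. The formula uses an expansion of $m$ into $2^{s-1}$ binomial coefficients whose lower indices follow the binary digit sum. The extremal graphs consist of copies of $K_{\D+1}$ and one clique with $s-1$ further vertices. For almost all $m$, we also determine the main part of every extremal graph up to a bounded number of edges.
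\end{abstract}

\section{Introduction}

How the number of cliques of one order limits the number of cliques of a larger order is a basic question about graphs. In topological terms, it asks for the relations between the face numbers of a flag complex. Write $k_t(G)$ for the number of copies of $K_t$ in $G$. The general tool is the Kruskal--Katona theorem, which we need in the following two forms.

\begin{theorem}[\cite{Ka}, \cite{Kr}, \cite{L}]\label{KK}
Let $G$ be a graph and $1\le s<t$.
\begin{itemize}
\item[(a)] If $k_t(G)=\binom xt$ for a real $x\ge t$, then $k_s(G)\ge\binom xs$.
\item[(b)] If $s\ge2$ and $k_s(G)\le\binom cs+\binom p{s-1}$ for integers $c\ge t$ and $0\le p\le c$, then $k_t(G)\le\binom ct+\binom p{t-1}$.
\end{itemize}
\end{theorem}

For $s=2$, part (b) is sharp for every number of edges. The cases $s=1$ and $s=2$ are also understood when the maximum degree is bounded. Throughout, we put $n=\D+1$. The first of these cases was conjectured and reduced to triangles by Gan, Loh, and Sudakov, and was proved by Chase.

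\begin{theorem}[\cite{C}, \cite{GLS}]\label{Chase}
Let $t\ge3$ and $0\le r<n$. If $G$ has $qn+r$ vertices and maximum degree at most $n-1$, then $k_t(G)\le q\binom nt+\binom rt$.
\end{theorem}

The second case was conjectured by Kirsch and Radcliffe and proved by Chakraborti and Chen.

\begin{theorem}[\cite{CC}]\label{CC}
Let $t\ge3$ and $0\le p<c<n$. If $G$ has $q\binom n2+\binom c2+p$ edges and maximum degree at most $n-1$, then $k_t(G)\le q\binom nt+\binom ct+\binom p{t-1}$.
\end{theorem}

Chakraborti and Chen then asked for the answer for general $s$. Fix $3\le s<t$, and define
\[
g(m)=\max\{k_t(G):k_s(G)=m\},\qquad f(m,\D)=\max\{k_t(G):k_s(G)=m,\ \D(G)\le\D\}.
\]
Since we can add disjoint copies of $K_s$, the condition $k_s(G)=m$ may be replaced by $k_s(G)\le m$. Kirsch and Radcliffe \cite{KR} showed that $f(m,\D)\le m\binom nt/\binom ns$, which is sharp when $\binom ns$ divides $m$.

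The difficulty is that $g$ itself is unknown. The set systems that attain the Kruskal--Katona bound are usually not the cliques of any graph once $s\ge3$. The closest earlier work is that of Frohmader \cite{F}, who proved upper bounds for graphs that improve on the Kruskal--Katona bound. He observed that, after two terms, the usual binomial expansion of $m$ should be restarted with lower index $s-1$, and he considered cliques with two additional vertices as constructions. Our expansion begins in the same way, and for $s=3$ our construction is of this type. We know of no earlier result that gives $g(m)$ on a set of positive density for any $s\ge4$.

We show that the restart recurs at every level. Let $|i|$ denote the number of ones in the binary expansion of $i$.

\begin{definition}
Put $m_0=m$. For $i=0,1,\dots,2^{s-1}-1$, let $c_i$ be the largest integer with $\binom{c_i}{s-|i|}\le m_i$, and put $m_{i+1}=m_i-\binom{c_i}{s-|i|}$. The last lower index is $1$, so
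\[
m=\sum_{i<2^{s-1}}\binom{c_i}{s-|i|}.
\]
We call this the \emph{binary cascade} of $m$, and we set
\[
m^{(t)}=\sum_{i<2^{s-1}}\binom{c_i}{t-|i|}.
\]
\end{definition}

For example, when $s=4$ the lower indices are $4,3,3,2,3,2,2,1$. When $s=2$, the same definition gives the expansion in Theorem \ref{CC}.

Let $\ell=\ell(s,t)\ge2$ be the largest integer with $(\ell-1)^{t-2}\le\ell^{s-2}$, and put
\[
\theta(s,t)=\ell^{-1/(t-2)}.
\]
We call $m$ \emph{$\e$-admissible} if
\begin{itemize}
\item $\e\le c_{i+1}/c_i\le1-\e$ for every even $i$, and
\item $c_{i+1}/c_i\le\theta(s-|i|,t-|i|)-\e$ for every $i$ divisible by $4$.
\end{itemize}
Our two main results are as follows.

\begin{theorem}\label{main}
For all $3\le s<t$ and $\e>0$, there is a $K$ with the following property. If $m$ is $\e$-admissible and the last number $c_{2^{s-1}-1}$ of its binary cascade is at least $K$, then
\[
g(m)=m^{(t)}.
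\]
Moreover, after deleting the vertices that lie in no $K_s$, every extremal graph consists of a clique of order $c_0$ and exactly $s-1$ further vertices.
\end{theorem}

\begin{theorem}\label{maindeg}
For all $3\le s<t$ and $\e>0$, there is a $K$ with the following property. Let $q\ge0$ and $m=q\binom ns+b$. Suppose that $b$ is $\e$-admissible, and that its binary cascade satisfies $c_{2^{s-1}-1}\ge K$ and $\e n\le c_0\le(1-\e)n$. Then
\[
f(m,\D)=q\binom nt+b^{(t)}.
\]
Moreover, every extremal graph is the disjoint union of $qK_n$ and an extremal graph for $g(b)$.
\end{theorem}

The proportion of integers covered by these theorems is
\[
\pi(s,t)=\prod_{d=0}^{s-3}\theta(s-d,t-d)^{(s-d-1)\binom{s-3}d}>0.
\]
For instance, $\pi(3,4)=1/2$ and $\pi(4,5)=1/6$. If $t\ge2s$, then all the relevant values of $\ell$ equal $2$, and $\pi(s,t)\ge1-2^{s-4}(s+1)/(t-s+1)$.

\begin{corollary}\label{density}
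The set of $m$ with $g(m)=m^{(t)}$ has lower density at least $\pi(s,t)$. As $\D\to\infty$, the formula of Theorem \ref{maindeg} holds for every $q$ and for at least a $\pi(s,t)-o(1)$ proportion of the remainders $0\le b<\binom ns$.
\end{corollary}

We do not obtain an exact formula for every $m$. Some restriction is necessary for ours: Section 6 shows that the constant $\theta(s,t)$ in the condition on $c_1/c_0$ is best possible. The next result needs no such threshold, and it applies to all but an $O(\e)$ proportion of the remainders. Put $\kappa=(t-1)/(s-1)>1$.

\begin{theorem}\label{almostall}
Fix $3\le s<t$ and $\e>0$, and let $n$ be large. Let $m=q\binom ns+b$, where the binary cascade of $b$ satisfies $\e n\le c_0\le(1-\e)n$ and $\e\le c_1/c_0\le1-\e$. Then every extremal graph for $f(m,\D)$ contains disjoint sets $A_1,\dots,A_q,Q,\{v\}$ with $|A_k|=n$ and $|Q|=c_0$ such that:
\begin{itemize}
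\item the sets $A_1,\dots,A_q,Q$ span $O(1)$ non-edges in total;
\item $v$ has $c_1+O(1)$ neighbors in $Q$;
\item all but $O(n^{t-1-\kappa})$ copies of $K_t$ lie inside some $A_k$ or inside $Q\cup\{v\}$.
\end{itemize}
The implied constants depend only on $s$, $t$, and $\e$.
\end{theorem}

Note that $t-1-\kappa<t-2$, so the exceptional cliques are far fewer than those on a single edge of $K_n$.

Section 2 contains the construction and some elementary estimates. In Section 3, we show that a nearly extremal graph realizes the first two terms of the cascade exactly. In Section 4, we apply this repeatedly inside neighborhoods to prove Theorem \ref{main}. Section 5 treats the degree bound, and Section 6 has some remarks.

\section{Preliminaries}

Our asymptotic statements refer to a sequence of instances, in practice a sequence of counterexamples, with $s$, $t$, and $\e$ fixed. We pass to subsequences and discard initial terms without comment. In particular, bounded quantities may be assumed to converge.

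Theorem \ref{KK}(a) implies that
\begin{equation}\label{weak}
t!\,k_t(G)\le\big(s!\,k_s(G)\big)^{t/s}.
\end{equation}
If $t-1\le x\le N$, then the ratios $(x-i)/(N-i)$ are nonincreasing in $i$. Applying Theorem \ref{KK}(a) to a neighborhood therefore gives the following, for $0\le y\le1$ and $N\ge t$:
\begin{equation}\label{link}
\text{a vertex in $y\tbinom N{s-1}$ copies of $K_s$ is in at most $y^\kappa\tbinom N{t-1}$ copies of $K_t$.}
\end{equation}

For real $y$, let $\{y\}=y-\lfloor y\rfloor$, and define
\[
\Psi(y)=\lfloor y\rfloor+\{y\}^\kappa,\qquad\Phi(y)=-\Psi(-y).
\]
Both functions are strictly increasing and $\kappa$-Lipschitz, and $\Psi(y)\le y\le\Phi(y)$. By strict convexity of $y^\kappa$, we have $\Psi(y)+\Psi(z)\le\Psi(y+z)$, with equality only if $y$ or $z$ is an integer. Hence $\Phi$ is subadditive, and $\Psi(y+z)-\Psi(y)\le\Phi(z)$.

\begin{lemma}\label{expand}
Let $c\to\infty$ and $|y|=o(c)$. If $k_s(G)\le\binom cs+y\binom c{s-1}$, then
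\[
k_t(G)\le\binom ct+\big(\Psi(y)+o(1+|y|)\big)\binom c{t-1}.
\]
\end{lemma}

\begin{proof}
Round the bound on $k_s(G)$ up to the next number of the form $\binom{c'}s+\binom p{s-1}$ with $0\le p<c'$. This changes it by $O(c^{s-2})$. For $u\in\{s,t\}$, we have
\[
\binom{c'}u+\binom p{u-1}=\binom cu+\Big(c'-c+(p/c')^{u-1}+o(1+|y|)\Big)\binom c{u-1}.
\]
The case $u=s$ shows that $y'=c'-c+(p/c')^{s-1}$ equals $y+o(1+|y|)$. Since $\Psi(y')=c'-c+(p/c')^{t-1}$, the lemma follows from the case $u=t$ and Theorem \ref{KK}(b).
\end{proof}

The constant $\theta$ enters only through the next lemma.

\begin{lemma}\label{theta}
Let $0<\xi<\theta(s,t)$, and let $H$ be a real number with $H=1$ or $H\ge2$. Then no integer $e$ satisfies $(e-1)\xi^{s-2}\le H\le e\xi^{t-2}$.
\end{lemma}

\begin{proof}
Suppose that $e$ does. As $\xi^{t-2}<1/\ell$, we have $e>\ell H$. Eliminating $\xi$ gives
\[
(1-1/e)^{t-2}\le(H/e)^{t-s}.
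\]
If $H=1$, this says that $(e-1)^{t-2}\le e^{s-2}$, contrary to the maximality of $\ell$.

If $H\ge2$, then $e\ge2\ell+1$, and we get $\ell^{t-s}<(1+\frac1{2\ell})^{t-2}$. The maximality of $\ell$ gives $(1+\frac1\ell)^{t-2}<(\ell+1)^{t-s}$. Also,
\[
\log\Big(1+\frac1{2\ell}\Big)\le\frac1{2\ell}\le\frac58\cdot\frac2{2\ell+1}\le\frac58\log\Big(1+\frac1\ell\Big).
\]
Together these give $\ell<(\ell+1)^{5/8}$. This is false for all $\ell\ge2$, since $2^8>3^5$.
\end{proof}

We now construct the extremal graphs.

\begin{lemma}\label{construct}
Let $m$ be $\e$-admissible with $c_{2^{s-1}-1}\to\infty$. Then every $c_i$ tends to infinity, and there is a graph on $c_0+s-1$ vertices with $m$ copies of $K_s$ and $m^{(t)}$ copies of $K_t$.
\end{lemma}

\begin{proof}
Since $m_i\ge c_{2^{s-1}-1}$, every $c_i$ tends to infinity. If $i$ is odd, then $|i+1|\le|i|$ and $m_{i+1}<\binom{c_i}{s-|i|-1}$, so $c_{i+1}=o(c_i)$. If $i$ is even, then $c_{i+1}\le(1-\e)c_i$.

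Identify each $i<2^{s-1}$ with the set $I\subseteq W=\{0,\dots,s-2\}$ of positions of its ones. A proper superset corresponds to a larger integer, so
\[
n_I:=\sum_{J\supseteq I}(-1)^{|J\setminus I|}c_J\ge(\e-o(1))c_I>0.
\]
Take disjoint cliques $W$ and $Q$, with $|Q|=c_0=\sum_In_I$. For each $I$, give $n_I$ vertices of $Q$ the neighborhood $I$ in $W$. By M\"obius inversion, the set $I$ has exactly $c_I$ common neighbors in $Q$. Thus the graph has $\sum_I\binom{c_I}{u-|I|}$ copies of $K_u$ for every $u\ge s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{density} from Theorems \ref{main} and \ref{maindeg}]
Let $i$ be even, and suppose that $m_i$ is uniform on $[0,R)$ with $R\to\infty$. The largest possible value of $c_i$ occurs with probability $o(1)$. Given any other value of $c_i$, the number $m_{i+1}$ is uniform on $[0,\binom{c_i}{s-|i|-1})$. Hence $(c_{i+1}/c_i)^{s-|i|-1}$ is asymptotically uniform on $[0,1]$.

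Unless $i$ belongs to the last pair of indices, we can repeat this argument. Indeed, given $c_i$ and a typical $c_{i+1}$, the number $m_{i+2}$ is uniform on $[0,\binom{c_{i+1}}{s-|i|-2})$, and the length of this interval tends to infinity. So the ratios are asymptotically independent, and the last coefficient tends to infinity in probability. Exactly $\binom{s-3}d$ indices divisible by $4$ have $|i|=d$. Letting $\e\to0$ gives the product $\pi(s,t)$.
\end{proof}

\section{The first two terms}

In the following lemma, $x$ is a number of copies of $K_s$ that are used elsewhere at a poor rate. The term $h_0$ will count edges missing from other cliques. It is needed only in Section 5, and $n$ plays no role when $h_0=0$. Removing vertices that lie in few cliques is a standard step in Kruskal--Katona stability arguments (compare \cite{Ke}); here it has to be carried down to single edges.

\begin{lemma}\label{key}
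Let $3\le s<t$, $c\to\infty$, $p/c\to\xi\in(0,1)$, and $n/c\to\lambda\in[1,\infty)$. Let $0\le x=o(c^s)$, and let $h_0=o(c)$ be a nonnegative integer. Suppose that
\begin{align}
k_s(G)+x&<\binom cs+\binom{p+1}{s-1}+h_0\binom n{s-2},\label{budget}\\
k_t(G)+o(xc^{t-s})&\ge\binom ct+\binom p{t-1}+(1-o(1))h_0\binom n{t-2}.\label{value}
\end{align}
Then $G$ has a $c$-set $Q$ spanning $h$ non-edges and a vertex $v\notin Q$ with $p+e$ neighbors in $Q$ such that:
\begin{itemize}
\item[(i)] $h$, $h_0$, and $e$ are bounded, and all but $O(c^{t-1-\kappa})$ copies of $K_t$ lie in $Q\cup\{v\}$;
\item[(ii)] if $\xi<\theta(s,t)$, then $h=h_0=e=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=\binom c{s-1}$, $\tau=\binom c{t-1}$, and $a=\xi^{s-1}$. The \emph{weight} of a vertex in a graph is the number of copies of $K_s$ containing it, divided by $\sigma$. For $0\le b<1$, call a graph $F$ \emph{$b$-tight} if
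\[
k_s(F)\le\binom cs+(b+o(1))\sigma\quad\text{and}\quad k_t(F)\ge\binom ct+(b^\kappa-o(1))\tau.
\]
Lemma \ref{expand} gives $a^\kappa\le\Psi(a-x/\sigma)+o(1+x/\sigma)$. Since $\Psi(y)\le y$ and $\Psi$ is strictly increasing, this forces $x=o(\sigma)$. Thus $G$ is $a$-tight.

Suppose that we delete vertices one at a time from a $b$-tight graph. Let their weights at the time of deletion be $y_1,y_2,\ldots\le1$, with bounded sum $y$. By \eqref{link} and Lemma \ref{expand},
\begin{equation}\label{delete}
\sum_iy_i^\kappa+\Psi(b-y)\ge b^\kappa-o(1).
\end{equation}

\smallskip
\emph{Step 1: removing light vertices.} Delete vertices of weight less than $a/2$ from $G$ for as long as possible. Whenever the total deleted weight $y$ is at most $3a/4$, inequality \eqref{delete} gives $y^\kappa+(a-y)^\kappa\ge a^\kappa-o(1)$, and so $y=o(1)$. Each step adds less than $a/2$, so $y=o(1)$ throughout. The remaining graph $G'$ is $a$-tight. All its weights are at least $a/2$, so it has $O(c)$ vertices.

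\smallskip
\emph{Step 2: finding $Q$ and $v$.} We claim that if $F$ is $b$-tight and all its weights are at least $1-o(1)$, then $b=0$, and $F$ has exactly $c$ vertices and $o(c)$ non-edges.

The weights imply that $F$ has minimum degree at least $(1-o(1))c$ and at most $(1+o(1))c$ vertices. Say that it has $c+j$ vertices and $h$ non-edges. We have $j\ge0$ because $k_t(F)>\binom{c-1}t$. The complement of $F$ has maximum degree $o(c)$, so inclusion--exclusion gives
\begin{equation}\label{IE}
k_u(F)=\binom{c+j}u-(1+o(1))h\binom c{u-2}\qquad(u\in\{s,t\}).
\end{equation}
With $z=(s-1)h/c$, tightness becomes
\[
j-z\le b+o(1+j+z),\qquad j-\kappa z\ge b^\kappa-o(1+j+z).
\]
The second inequality gives $z=O(1+j)$, and then the two together give
\[
(\kappa-1)j\le\kappa b-b^\kappa+o(1+j).
\]
As $\kappa b-b^\kappa<\kappa-1$, we get $j=0$. The second inequality now gives $b=0$ and $z=o(1)$, proving the claim.

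Since $a>0$, the claim shows that $G'$ has a vertex $v$ whose weight tends to some $y\in[a/2,1)$. By \eqref{delete}, $\Psi(y)+\Psi(a-y)\ge\Psi(a)$, and hence $y=a$. So $F=G'-v$ is $0$-tight.

Two vertices of $G'$ lie together in only $O(c^{s-2})$ copies of $K_s$, so all weights in $F$ are at least $a/2-o(1)$. A weight tending to some $y'\in(0,1)$ would contradict \eqref{delete}, because $y'^\kappa+\Psi(-y')<0$. Thus the claim applies to $F$. The set $Q=V(F)$ has $c$ vertices and spans $h=o(c)$ non-edges. The weight of $v$ then shows that it has $p+e$ neighbors in $Q$, where $e=o(c)$.

\smallskip
\emph{Step 3: counting single edges.} Let $J\binom c{s-2}$ be the sum of $x$ and the number of copies of $K_s$ destroyed in Step 1. Every deleted vertex had weight $o(1)$. By \eqref{link}, Step 1 therefore destroyed $o(Jc^{t-2})$ copies of $K_t$. The term $o(xc^{t-s})$ in \eqref{value} is also $o(Jc^{t-2})$. By \eqref{IE}, for $u\in\{s,t\}$,
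\[
k_u(G')=\binom cu+\binom p{u-1}+\big(e\xi^{u-2}-h+o(h+|e|)\big)\binom c{u-2}.
\]
Put $H_u=h+h_0\lambda^{u-2}$ and $R=1+h+h_0+|e|$. Then \eqref{budget} and \eqref{value} give
\[
(e-1)\xi^{s-2}+J\le H_s+o(R),\qquad H_t\le e\xi^{t-2}+o(R+J).
\]
The first inequality shows that $J=O(R)$, and hence
\begin{equation}\label{chain}
(e-1)\xi^{s-2}-o(R)\le H_s\le H_t\le e\xi^{t-2}+o(R).
\end{equation}
If $R\to\infty$, divide by $R$ and take limits. As $H_s\ge0$ and $\xi^{t-2}<\xi^{s-2}$, we get $e=o(R)$ and then $H_s=o(R)$, which is absurd. So $R$ and $J$ are bounded. The total weight deleted in Step 1 is then $O(1/c)$, and by \eqref{link} it accounts for $O(c^{-\kappa}\tau)$ copies of $K_t$. This proves (i).

For (ii), we may take $h$, $h_0$, and $e$ to be constant, so that \eqref{chain} holds without error terms. If $h+h_0\ge2$ or $(h,h_0)=(1,0)$, this contradicts Lemma \ref{theta} with $H=H_s$. If $(h,h_0)=(0,1)$, it contradicts Lemma \ref{theta} with $H=1$ and with $\xi/\lambda$ in place of $\xi$. Hence $h=h_0=0$. Now \eqref{chain} gives $e\ge0$, and \eqref{budget} gives $e\le0$.
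\end{proof}

For a graph that is almost a clique, no threshold is needed, and we can also allow $s=2$.

\begin{lemma}\label{colex}
Let $2\le s<t$, $c\to\infty$, and $p/c\to\xi\in(0,1)$. Suppose that $G$ consists of a clique and at most one further vertex, and that it satisfies \eqref{budget} and \eqref{value} with $h_0=0$ and $x\ge0$. Then $G$ consists of $K_c$ and a vertex with exactly $p$ neighbors in it.
\end{lemma}

\begin{proof}
Up to an isolated vertex, $G$ is $K_{c'}$ together with a vertex of degree $p'<c'$. By \eqref{budget}, we have $(c',p')\le(c,p)$ lexicographically. Suppose that the inequality is strict, and put $D_u=\binom cu+\binom p{u-1}-k_u(G)$.

If $c'=c$, then $D_s\ge\binom{p-1}{s-2}$ and $D_t\ge D_s\binom p{t-1}/\binom p{s-1}$. If $c'<c$, then $D_u=\Theta((c-c')c^{u-1})$ for $u\in\{s,t\}$. In both cases, $D_s=\Omega(c^{s-2})$ and $D_t=\Omega(D_sc^{t-s})$. On the other hand, \eqref{budget} gives $x<D_s+\binom p{s-2}=O(D_s)$, so \eqref{value} gives $D_t=o(D_sc^{t-s})$. This is a contradiction.
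\end{proof}

\section{Maximizing the number of $K_t$'s}

The idea is as follows. Once a clique and one further vertex have been found, the next vertex uses nearly all the remaining copies of $K_s$. Its neighborhood is thus nearly extremal for the pair $(s-1,t-1)$. However, this neighborhood lies in the part of the graph already found, which is a clique with only a few further vertices. The recursion inside it must stop when these vertices run out. Each such stop corresponds to a carry in binary addition.

For $U\subseteq V(X)$, let $k_u(X,U)$ be the number of copies of $K_u$ in $X$ that are not contained in $U$.

\begin{proof}[Proof of Theorem \ref{main}]
Consider a sequence of $\e$-admissible integers $m$ with $c_{2^{s-1}-1}\to\infty$, and graphs $G$ with $k_s(G)\le m$ and $k_t(G)\ge m^{(t)}$. By Lemma \ref{construct}, it suffices to show that $k_t(G)=m^{(t)}$ and that $G$ has the stated form.

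We prove the following statement $P(i)$ for $i=2,4,\dots,2^{s-1}$. Write $i=2^{a_1}+\dots+2^{a_d}$ with $a_1>\dots>a_d\ge1$. Then there are graphs $X_0=G,X_1,\dots,X_{d-1}$ and sets $Q_j\subseteq U_j\subseteq V(X_j)$, where $Q_j$ is a clique of $X_j$ and $|Q_0|=c_0$, such that:
\begin{itemize}
\item[(a)] for $u\in\{s,t\}$,
\[
k_u(G)=\sum_{i'<i}\binom{c_{i'}}{u-|i'|}+\sum_{j<d}k_{u-j}(X_j,U_j);
\]
\item[(b)] $|U_{d-1}\setminus Q_{d-1}|=a_d$, and $|U_j\setminus Q_j|=a_{j+1}+1$ for $j<d-1$;
\item[(c)] $|V(X_j)\setminus Q_j|\le a_j$ for $1\le j<d$.
\end{itemize}

Lemma \ref{key}(ii), with $x=h_0=0$, gives $P(2)$ with $Q_0=Q$ and $U_0=Q\cup\{v\}$. Now assume $P(i)$ for some $i<2^{s-1}$. Put $c=c_i$, $p=c_{i+1}$, $s'=s-d\ge2$, and $t'=t-d$. Note that $m_i=(1+o(1))\binom c{s'}$.

\smallskip
\emph{Step 1: one neighborhood dominates.} For each $j<d$, order the vertices of $X_j$ outside $U_j$. When $j=d-1$, put first a vertex $w$ that lies in the most copies of $K_{s'+1}$ in $X_{d-1}$. For each ordered vertex $z$ of $X_j$, let $Y_z$ be the subgraph of $X_j$ induced by those neighbors of $z$ that belong to $U_j$ or precede $z$. We say that $Y_z$ has \emph{level} $j+1$, \emph{cost} $k_{s-j-1}(Y_z)$, and \emph{value} $k_{t-j-1}(Y_z)$.

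Count each clique at its last vertex. By (a), the total cost is at most $m_i$, and the total value is at least $\binom c{t'}+\binom p{t'-1}$.

By \eqref{weak}, a graph of level $l<d$ has value at most its cost times
\[
O\big(m_i^{(t-s)/(s-l)}\big)=o(c^{t-s}).
\]
So these graphs have total value $o(c^{t'})$. Again by \eqref{weak}, a graph of level $d$ and cost $ym_i$ has value at most $(1+o(1))y^{t'/s'}\binom c{t'}$. Hence some graph $Y=Y_z$ of level $d$ has cost $(1-o(1))m_i$.

Let $x=o(c^{s'})$ be the total cost of all the other graphs. By \eqref{weak}, their total value is $o(xc^{t-s})$. Therefore $Y$ satisfies \eqref{budget} and \eqref{value} for the pair $(s',t')$, with $h_0=0$.

\smallskip
\emph{Step 2: $z=w$.} Suppose not. The vertex $z$ lies in $(1-o(1))m_i$ copies of $K_{s'+1}$ in $X_{d-1}$, and hence so does $w$. At most $m_i$ copies contain $w$ or $z$, so only $o(m_i)$ copies contain $z$ but not $w$. It follows that $k_{s'}(Y-w)=o(c^{s'})$. Since $t'-1\ge s'$, inequality \eqref{weak} gives
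\[
k_{t'}(Y)\le k_{t'}(Y-w)+k_{t'-1}(Y-w)=o(c^{t'}),
\]
contrary to \eqref{value}.

\smallskip
\emph{Step 3: the next two terms.} We now know that $Y$ is induced by a subset of $U_{d-1}$. By (b), it consists of a clique and at most $a_d$ further vertices. If $a_d=1$, apply Lemma \ref{colex}. If $a_d\ge2$, then $i$ is divisible by $4$ and $s'\ge3$, so admissibility allows us to apply Lemma \ref{key}(ii).

In either case, $Y$ contains a clique $Q_d$ of order $c$ and a vertex $v\notin Q_d$ with exactly $p$ neighbors in $Q_d$. As $k_{s'}(Y)\le m_i<\binom{c+1}{s'}$, the clique $Q_d$ is a largest clique of $Y$. Thus $|V(Y)\setminus Q_d|\le a_d$.

Put $X_d=Y$ and $U_d=Q_d\cup\{v\}$, and add $w$ to $U_{d-1}$. For $u\in\{s,t\}$, this decreases $k_{u-d+1}(X_{d-1},U_{d-1})$ by
\[
k_{u-d}(Y)=\binom{c_i}{u-|i|}+\binom{c_{i+1}}{u-|i+1|}+k_{u-d}(X_d,U_d).
\]
So (a), (b), and (c) hold for $i+2$ with the list of exponents $a_1,\dots,a_d,1$.

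\smallskip
\emph{Step 4: carrying.} The last two exponents of the list may be equal, say to $a$. In that case, (b) and (c) show that the last graph $X_j$ has $U_j=V(X_j)$, so it contributes nothing to (a). Discard it, and replace the two exponents by the single exponent $a+1$. Conditions (a), (b), and (c) still hold. Repeating this until the exponents are distinct gives $P(i+2)$.

\smallskip
Finally, $P(2^{s-1})$ says that $|U_0\setminus Q_0|=s-1$ and that
\[
k_s(G)=m+k_s(G,U_0),\qquad k_t(G)=m^{(t)}+k_t(G,U_0).
\]
As $k_s(G)\le m$, every $K_s$, and hence every $K_t$, lies in $U_0$. Thus $k_t(G)=m^{(t)}$. Each vertex of $Q_0$ lies in a $K_s$, and so does each vertex that was added to $U_0$. This completes the proof.
\end{proof}

\section{Bounded maximum degree}

All graphs in this section have maximum degree at most $n-1$, and $n\to\infty$. The error terms are uniform in $q$, which may be arbitrarily large. We first locate an almost complete neighborhood. The combination of a minimum degree bound with convexity follows \cite{GLS} and \cite{CC}.

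\begin{lemma}\label{coarse}
Let $q\ge0$ be an integer, and let $\beta\in[0,1)$ be bounded away from $1$. If $k_s(G)\le(q+\beta)\binom ns$, then $k_t(G)\le(q+\beta^{t/s}+o(1))\binom nt$. If moreover $q\ge1$ and $k_t(G)\ge(q+\beta^{t/s}-o(1))\binom nt$, then some vertex lies in $(1-o(1))\binom{n-1}{t-1}$ copies of $K_t$.
\end{lemma}

\begin{proof}
We may assume that $k_t(G)\ge(q+\beta^{t/s}-o(1))\binom nt$. For any subgraph, write $a_u=k_u/\binom nu$ and $r=\max(a_s-q,0)^{1/s}$. Let a vertex $v$ lie in $y_v\binom{n-1}{s-1}$ copies of $K_s$ and in $w_v\binom{n-1}{t-1}$ copies of $K_t$. Then $w_v\le y_v^\kappa\le1$ by \eqref{link}, while $a_s=\sum_vy_v/n$ and $a_t=\sum_vw_v/n$.

Repeatedly delete a vertex with $y_v<r^{s-1}$, updating all these quantities each time. Such a deletion decreases $a_s$ by $sy_v/n$. It decreases $a_t$ by at most $tr^{t-s}y_v/n$, and it decreases $r^t$ by $t(r^{t-s}-o(1))y_v/n$. The total decrease of $a_s$ is bounded, so $a_t-r^t$ decreases by at most $o(1)$ overall.

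The final graph therefore has $a_t\ge q+r^t-o(1)$, and $y_v\ge y_0:=r^{s-1}$ for all $v$. Let it have $\nu n$ vertices. Theorem \ref{Chase} gives $a_t\le\lfloor\nu\rfloor+\{\nu\}^t$, so $\nu\ge q+r-o(1)$.

Suppose that $y_0<y_1\le1$ and that $w_v\le y_1^\kappa$ for all $v$. Let $L$ be the linear function that agrees with $y^\kappa$ at $y_0$ and $y_1$. Then $w_v\le L(y_v)$ for all $v$, and $-\kappa\le L(0)\le0$. Using $a_s\le q+r^s$, we get
\[
a_t\le(L(1)-L(0))a_s+L(0)\nu\le qL(1)+rL(y_0)+o(1)=qL(1)+r^t+o(1).
\]
Taking $y_1=1$ proves the first assertion. If the second assertion fails, we may take for $y_1$ a constant less than $1$. By strict convexity, $L(1)$ is then bounded away from $1$, contradicting $a_t\ge q+r^t-o(1)$.
\end{proof}

Next, we compare the cliques near such a vertex with those of $K_n$. For a set $A$ of vertices and $u\in\{s,t\}$, define $D_u(A)$ by the condition that exactly
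\[
\binom nu-D_u(A)\binom n{u-1}
\]
copies of $K_u$ meet $A$.

\begin{lemma}\label{cluster}
Fix a small $\eta>0$, and suppose that some vertex lies in $(1-o(1))\binom{n-1}{t-1}$ copies of $K_t$. Then there is a set $A$, with $n-j$ vertices and $h$ non-edges, such that
\[
D_s(A)\le o(n),\qquad D_t(A)\ge\frac{\eta|j|}4+\frac h{2n},\qquad\Phi(D_s(A))\le(1+O(\eta))D_t(A).
\]
Here $j$ may be negative, and the constant in $O(\eta)$ depends only on $s$ and $t$.
\end{lemma}

\begin{proof}
The closed neighborhood $S$ of the given vertex has $(1-o(1))n$ vertices and spans $o(n^2)$ non-edges. By the degree bound, $o(n^2)$ edges leave $S$. Let $A$ be the set of vertices with at least $(1-\eta)n$ neighbors in $S$. It differs from $S$ in $o(n)$ vertices, so $|j|=o(n)$ and $h=o(n^2)$. Each $v\in A$ has $\mu_v\le2\eta n$ non-neighbors in $A$. Each $w\notin A$ has $p_wn$ neighbors in $A$, where $p_w\le1-\eta/2$.

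By inclusion--exclusion, $A$ contains $\binom{n-j}u-(1+O(\eta))h\binom n{u-2}$ copies of $K_u$.

Let $y_w\binom n{s-1}$ be the number of copies of $K_s$ whose only vertex outside $A$ is $w$. By \eqref{link}, the corresponding number of copies of $K_t$ is at most $y_w^\kappa\binom n{t-1}$. Moreover, $y_w\le p_w^{s-1}$, so $y_w^\kappa\le(1-\eta/2)p_w$.

A vertex $v\in A$ has at most $j+\mu_v$ neighbors outside $A$. Consequently,
\[
0\le\sum_wp_w\le j+\frac{2h}n.
\]
Also, the number of copies of $K_t$ that meet $A$ and have at least two vertices outside it is at most
\[
\sum_{v\in A}(j+\mu_v)^2n^{t-3}=\big(o(|j|)+O(\eta h/n)\big)n^{t-1}.
\]

Put $z=(s-1)h/n$ and $y=\sum_wy_w$. These estimates give
\begin{equation}\label{Ds}
D_s(A)\le j+z-y+E,\qquad D_t(A)\ge j+\kappa z-\sum_wy_w^\kappa-E,
\end{equation}
where $E=o(|j|)+O(\eta h/n)$ is nonnegative. In particular, $D_s(A)\le o(n)$. Since $\kappa z=(t-1)h/n$ and $t\ge4$, we also have
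\[
D_t(A)\ge\frac\eta2\Big(j+\frac{2h}n\Big)+\frac{(t-3)h}n-E\ge\frac{\eta|j|}4+\frac h{2n}.
\]
Here we used $|j|\le(j+2h/n)+2h/n$. It follows that $E=O(\eta)D_t(A)$.

Finally, $\sum_wy_w^\kappa\le\Psi(y)$ by superadditivity. As $\Psi$ and $\Phi$ are $\kappa$-Lipschitz, \eqref{Ds} gives
\[
D_t(A)+E\ge j+\kappa z-\Psi(y)\ge\Phi(j+z-y)\ge\Phi(D_s(A))-\kappa E.\qedhere
\]
\end{proof}

We can now remove the $q$ large cliques.

\begin{lemma}\label{split}
Let $b$ satisfy the hypotheses of Theorem \ref{almostall}, and put $c=c_0$ and $p=c_1$. Suppose that
\[
k_s(G)\le q\binom ns+b\quad\text{and}\quad k_t(G)\ge q\binom nt+\binom ct+\binom p{t-1}.
\]
Then there are disjoint $n$-sets $A_1,\dots,A_q$, spanning $h_0=o(n)$ non-edges in total, such that $G'=G-(A_1\cup\dots\cup A_q)$ satisfies \eqref{budget} and \eqref{value} with $x=0$. At most $\binom{2h_0}{t-1}$ copies of $K_t$ lie neither in $G'$ nor in a single $A_k$.
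\end{lemma}

\begin{proof}
We may assume that $(n/c)^{s-1}\to\mu$, where $1<\mu<\infty$. There is a $\gamma>0$ such that
\begin{equation}\label{scale}
\Phi(\mu y)\le(1-\gamma)\mu^\kappa\Phi(y)\qquad\text{for all }y\ge0.
\end{equation}
Indeed, for non-integer $y>0$ we have $\Phi'(y)<\kappa$ and $\Phi(y)\ge y$, so $\Phi(y)/y^\kappa$ is strictly decreasing. Moreover, $\Phi(\mu y)/\Phi(y)$ tends to $\mu<\mu^\kappa$ both as $y\to0$ and as $y\to\infty$. Fix $\eta$ small in terms of $s$, $t$, $\e$, and $\gamma$.

Starting with $G_0=G$, we use Lemma \ref{cluster} to find $A_k$ in $G_{k-1}$, and we put $G_k=G_{k-1}-A_k$. Let $\delta_k$ and $\Lambda_k$ be the sums of $\max(D_s(A_i),0)$ and of $D_t(A_i)$ over $i\le k$, each computed in $G_{i-1}$. Then
\begin{equation}\label{running}
\begin{split}
k_s(G_k)&\le(q-k)\binom ns+b+\delta_k\binom n{s-1},\\
k_t(G_k)&\ge(q-k)\binom nt+\binom ct+\binom p{t-1}+\Lambda_k\binom n{t-1}.
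\end{split}
\end{equation}
By Lemma \ref{cluster} and the subadditivity of $\Phi$,
\begin{equation}\label{rate}
\delta_k\le\Phi(\delta_k)\le(1+O(\eta))\Lambda_k.
\end{equation}

We check that the process can run for $q$ steps. Put $\rho=c/n\le1-\e$. Suppose that $\delta_k/n$ is at most a small constant, so that
\[
\beta:=\Big(b+\delta_k\binom n{s-1}\Big)\Big/\binom ns=\rho^s+\frac{s\delta_k}n+o(1)\le(1-\e/2)^s.
\]
Then \eqref{running} and Lemma \ref{coarse} give
\[
\frac{t\Lambda_k}n\le\beta^{t/s}-\rho^t+o(1)\le(1-\e/2)^{t-s}\,\frac{t\delta_k}n+o(1).
\]
With \eqref{rate}, this forces $\delta_k=o(n)$, uniformly in $k$. So if $k<q$, the second part of Lemma \ref{coarse} applies to $G_k$, and Lemma \ref{cluster} provides $A_{k+1}$. We then have $\delta_{k+1}\le\delta_k+o(n)$, and the argument continues.

Write $\delta=\delta_q$ and $\Lambda=\Lambda_q$, and let $a=\lim(p/c)^{s-1}$. We have $b=\binom cs+(a+o(1))\binom c{s-1}$. Apply Lemma \ref{expand} to $G'=G_q$. By \eqref{running} and \eqref{rate},
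\[
\mu^\kappa\Lambda\le\Psi(a+\mu\delta)-\Psi(a)+o(1+\Lambda)\le\Phi(\mu\delta)+o(1+\Lambda).
\]
Now \eqref{scale} and \eqref{rate} give $\Lambda\le(1-\gamma)(1+O(\eta))\Lambda+o(1+\Lambda)$, so $\Lambda=o(1)$. By the lower bound on $D_t$ in Lemma \ref{cluster}, every $A_k$ has exactly $n$ vertices, and their numbers $h_k$ of non-edges have sum $h_0=o(n)$.

It remains to count more precisely. At least $\binom ns-h_k\binom n{s-2}$ copies of $K_s$ lie in $A_k$, which gives \eqref{budget}. The number of copies of $K_t$ in $A_k$ is $\binom nt-(1-o(1))h_k\binom n{t-2}$. By the degree bound, at most $2h_k$ edges leave $A_k$. As in \cite[Lemma 4.1]{CC}, a $K_t$ that crosses this cut is determined by a spanning tree of $t-1$ edges of the cut. So there are at most $\binom{2h_k}{t-1}=o(h_kn^{t-2})$ such copies. Summing over $k$ gives \eqref{value} and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{maindeg} and \ref{almostall}]
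Let $G$ be extremal for $f(m,\D)$. Compare it with the disjoint union of $qK_n$ and the graph formed by $K_{c_0}$ and a vertex of degree $c_1$. This shows that Lemma \ref{split} applies to $G$. Applying Lemma \ref{key}(i) to $G'$ now proves Theorem \ref{almostall}.

Suppose in addition that $b$ is $\e$-admissible and that the last number of its cascade tends to infinity. Then Lemma \ref{key}(ii) gives $h_0=0$. Thus the sets $A_k$ are cliques, and by the degree bound they are components of $G$. It follows that $k_s(G')\le b$, so Theorem \ref{main} gives
\[
k_t(G)=q\binom nt+k_t(G')\le q\binom nt+b^{(t)}.
\]
The graph of Lemma \ref{construct} has $c_0+s-1\le n$ vertices, so its disjoint union with $qK_n$ satisfies the degree bound and attains this value. Hence equality holds, and $G'$ is extremal for $g(b)$.
\end{proof}

\section{Concluding remarks}

The constant $\theta(s,t)$ cannot be increased in the condition on $c_1/c_0$. Since $\ell-1$ and $\ell$ are coprime, we have $(\ell-1)^{t-2}<\ell^{s-2}$. So every $\xi$ slightly larger than $\theta(s,t)$ satisfies
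\[
(\ell-1)\xi^{s-2}<1<\ell\xi^{t-2}.
\]
Let $c_1/c_0\to\xi$. Delete one edge from $K_{c_0}$, and add a vertex with $c_1+\ell$ neighbors, avoiding the ends of that edge. For $u\in\{s,t\}$, this graph has
\[
\binom{c_0}u+\binom{c_1}{u-1}+\big(\ell\xi^{u-2}-1+o(1)\big)\binom{c_0}{u-2}
\]
copies of $K_u$. By the first inequality, it has at most $m$ copies of $K_s$ whenever $m_2/\binom{c_1}{s-2}$ is close enough to $1$. This is compatible with all the other admissibility conditions. By the second inequality, it has more than $m^{(t)}$ copies of $K_t$, because the terms of $m^{(t)}$ after the first two sum to $O(c_2^{t-1})=o(c_0^{t-2})$.

Similar exchanges are possible inside the neighborhoods $X_j$ of Section 4. They change the subgraphs that are available to later vertices, and this is why we do not have a formula for almost all $m$. It would be interesting to decide whether, for almost all $m$, some extremal graph for $g(m)$ is a clique with a bounded number of further vertices.

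Chakraborti and Chen also proposed replacing the degree bound by an arbitrary forbidden tree. For $s=1$, recent progress is due to Zhao and Peng \cite{ZP}. We expect the formula of Theorem \ref{maindeg} to remain true when any tree on $n+1$ vertices is forbidden.

\end{document}
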